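\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Normal expansions in non-integer bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the block frequencies that occur among the $\beta$-expansions of a point. Suppose that $\beta\in(1,\frac{1+\sqrt5}{2})$ is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$. We show that every $x\in(0,\frac{1}{\beta-1})$ has a normal $\beta$-expansion. More generally, every such $x$ has an expansion generic for a given shift-invariant measure $\mu$ if and only if $h(\mu)\geq\log\beta$. This determines exactly which digit frequencies are available at every point. The golden ratio is optimal, but for larger bases the same statements hold for almost every $x$.

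For the remaining algebraic bases we give a sufficient condition and a necessary condition. They show that Lehmer's conjecture implies a positive answer to a question of Kempton, and that a prediction of Sidorov fails for Pisot numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta\in(1,2)$. A \emph{$\beta$-expansion} of a real number $x$ is a sequence $(\epsilon_i)\in\{0,1\}^{\mathbb N}$ satisfying
$$x=\pi_\beta((\epsilon_i)):=\sum_{i=1}^\infty\frac{\epsilon_i}{\beta^i}.$$
The numbers that admit one form the interval $I_\beta:=[0,\frac1{\beta-1}]$. In base $2$ the digits of $x$ are essentially forced, so their statistics are a property of $x$. When $\beta<2$ there are usually many expansions to choose from, and we can try to select one whose statistics are prescribed in advance.

A sequence is \emph{simply normal} if the digit $0$ has limiting frequency $1/2$. It is \emph{normal} if every word $v$ has limiting frequency $2^{-|v|}$. Baker \cite{Bak} showed that for a large range of bases every interior point of $I_\beta$ has a simply normal expansion. In this paper we control the frequencies of all words at once, and we find the exact limit of what can be prescribed.

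\section{Statement of results}

\subsection{Digit and block frequencies}
Write $\varphi=\frac{1+\sqrt5}{2}$. The following theorem collects the earlier results closest to ours.

\begin{theorem}[\cite{Bak,Bak2,BK}]\label{known}
Let $x\in(0,\frac1{\beta-1})$.
\begin{enumerate}
\item If $\beta\leq 1.80193\ldots$, then $x$ has a simply normal $\beta$-expansion.
\item If $\beta<\varphi$, then for every $p$ within some distance $c(\beta)>0$ of $1/2$, the point $x$ has a $\beta$-expansion whose frequency of zeros is $p$.
\item If $\beta^{n+1}<\beta^n+1$, then this holds for every $p\in[\frac1{n+1},\frac n{n+1}]$.
\end{enumerate}
\end{theorem}

Statement 2, and statement 1 for $\beta<1.787\ldots$, belong to the main theorem of \cite{Bak}. Baker and Kong \cite{BK} obtained the optimal range in statement 1, and statement 3 is from \cite{Bak2}.

Much less is known about normal expansions. Kempton asked whether, for all $\beta$ sufficiently close to $1$, every $x\in(0,\frac1{\beta-1})$ has one. The question is recorded in \cite[Section 7]{Bak}, where a negative answer is suggested. Earlier, Sidorov \cite[Section 4]{Sid} observed that almost every $x$ has a normal expansion whenever the Bernoulli convolution $\nu_\beta$ is absolutely continuous. Here $\nu_\beta$ is the image of the $(1/2,1/2)$ Bernoulli measure under $\pi_\beta$. By \cite{Shm}, this covers all bases outside an unspecified set of Hausdorff dimension zero. Sidorov predicted the same conclusion for every base, including Pisot numbers.

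We say that $\beta$ has \emph{no exact overlaps} if it is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$. This excludes only countably many bases, all of them algebraic integers. In particular, every rational or transcendental $\beta\in(1,2)$ is allowed.

Let $\mu$ be a shift-invariant probability measure on $\{0,1\}^{\mathbb N}$, not necessarily ergodic, with entropy $h(\mu)$. A sequence is \emph{$\mu$-generic} if every word $v$ occurs in it with limiting frequency $\mu[v]$. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $\beta\in(1,2)$ has no exact overlaps.
\begin{enumerate}
\item If $h(\mu)\geq\log\beta$ and $\beta<\varphi$, then every $x\in(0,\frac1{\beta-1})$ has a $\mu$-generic $\beta$-expansion.
\item If $h(\mu)\geq\log\beta$, then Lebesgue almost every $x\in I_\beta$ has a $\mu$-generic $\beta$-expansion.
\item If $h(\mu)<\log\beta$, then the set of $x$ with a $\mu$-generic $\beta$-expansion has Hausdorff dimension less than $1$.
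\end{enumerate}
\end{theorem}

Statement 3 is standard, and is included to show that the other two are sharp. Let $H(p)=-p\log p-(1-p)\log(1-p)$.

\begin{corollary}\label{cor}
Suppose that $\beta\in(1,\varphi)$ has no exact overlaps.
\begin{enumerate}
\item Every $x\in(0,\frac1{\beta-1})$ has a normal $\beta$-expansion.
\item Every $x\in(0,\frac1{\beta-1})$ has a $\beta$-expansion with frequency of zeros $p$ if and only if $H(p)\geq\log\beta$.
\end{enumerate}
\end{corollary}

For these bases we therefore replace simple normality by normality in Theorem \ref{known}, and we obtain the optimal value of $c(\beta)$. The bound $\varphi$ cannot be raised. For each $\beta\in[\varphi,2)$ some interior point has only eventually periodic expansions \cite[Section 7]{Bak}.

\subsection{Bases with exact overlaps}
Let $H_k$ be the Shannon entropy of $\sum_{i=1}^k\epsilon_i\beta^{-i}$, where the $\epsilon_i$ are independent fair digits. The \emph{Garsia entropy} of $\beta$ is $h_\beta:=\lim H_k/k=\inf H_k/k$.

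\begin{theorem}\label{algebraic}
Let $\beta\in(1,2)$.
\begin{enumerate}
\item The set of $x$ with a normal $\beta$-expansion has Hausdorff dimension at most $h_\beta/\log\beta$.
\item If $\beta^r\leq2$ and $h_\beta>\frac{2\log2}{r}$ for some integer $r\geq2$, then every $x\in(0,\frac1{\beta-1})$ has a normal $\beta$-expansion.
\end{enumerate}
\end{theorem}

Garsia \cite{Gar} proved that $h_\beta<\log\beta$ for Pisot numbers. In a Pisot base, then, almost no $x$ has a normal expansion, so some arithmetic hypothesis is needed in Theorem \ref{main}. Thus Sidorov's prediction is false for Pisot numbers and true whenever there are no exact overlaps.

Breuillard and Varj\'u \cite{BV} proved that $h_\beta\geq c_0\min\{\log2,\log M(\beta)\}$ for algebraic $\beta$, where $M(\beta)$ is the Mahler measure and $c_0>0$ is absolute. Lehmer's conjecture implies that $M(\beta)$ is bounded away from $1$. Moreover, $\dim\nu_\beta=\min\{1,h_\beta/\log\beta\}$ by \cite{Hoc,BV,Var}. Combining these facts with Corollary \ref{cor} and Theorem \ref{algebraic}, where we take $r=\lfloor\log2/\log\beta\rfloor$, gives the following.

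\begin{corollary}\label{lehmer}
If Lehmer's conjecture holds, then Kempton's question has a positive answer. If Kempton's question has a positive answer, then $\dim\nu_\beta=1$ for all $\beta$ sufficiently close to $1$.
\end{corollary}

Let us describe the method and its sources. We count the initial words of expansions of a point, with a penalty for unwanted blocks. We prove that the worst growth rate of this count, if it is positive, is at least a positive constant that does not depend on the penalty. We can then increase the penalty continuously without losing growth.

The reason for this gap is that positive growth produces many distinct orbits lying very close together. When they later separate they act as a random perturbation, and many independent perturbations add up to a nearly Gaussian one. This mechanism comes from the dimension theory of self-similar measures, beginning with Hochman \cite{Hoc}. Its closest relatives are the recent proofs of the exact overlaps conjecture by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}, and the variance summation method of Kittle used in \cite{KK}. In particular, the sumset bound in Step 1 of Lemma \ref{clusters} plays a similar role in \cite{KK}. Those results describe $\nu_\beta$-typical points, whereas we need lower bounds at every point, and we do not use them. Step 3 of Lemma \ref{clusters} adapts the counting of subtree signatures by Pach, Solymosi and Tardos \cite{PST}.

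Section \ref{prelim} contains our preliminary lemmas. Section \ref{blocks} proves the gap described above, and Section \ref{proofs} deduces the results of this section. Sections \ref{explicit} and \ref{remarks} contain numerical values and some remarks.

\section{Preliminaries}\label{prelim}

\subsection{Dynamical preliminaries}
We work with a general base $b>1$ and a finite digit set $\D\subset\R$ with $\#\D\geq2$. For $u\in\D^n$ let
$$d(u):=\sum_{i=1}^nu_ib^{n-i},\qquad T_u(y):=b^ny-d(u),\qquad V_n:=d(\D^n).$$
Then $T_{uv}=T_v\circ T_u$. Fix a nontrivial compact interval $J_0$ and $\delta>0$. Put $J_i:=J_0+[-i\delta,i\delta]$ and
$$N_n(y):=\#\{u\in\D^n:T_u(y)\in J_0\}.$$

We treat statements about every point and about almost every point together. In the \emph{pointwise setting}, a \emph{test set} is a single point. In the \emph{averaged setting}, it is a closed interval with length in $[\delta/2,\delta]$. We write $\av_If$ for the mean of $f$ over a test set $I$. For a bounded Borel function $f\geq0$ let
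$$\langle f\rangle_i:=\inf\{\av_I\log f: I\subseteq J_i\textrm{ is a test set}\}.$$
This is non-increasing in $i$. Given $n$, any test set can be divided into equal pieces $I'$ such that each $b^nI'$ is a test set. We call these pieces its \emph{$n$-cells}. A point is its own $n$-cell.

Our hypotheses will be the following.
\begin{itemize}
\item[(A)] The map $d$ is injective on $\D^n$ for every $n$.
\item[(B)] There is $n_0$ such that $N_n\geq1$ on $J_3$ for all $n\geq n_0$.
\item[(C)] $\langle N_n\rangle_3>0$ for some $n\geq n_0$.
\end{itemize}
When $b=\beta$ and $\D=\{0,1\}$, condition (A) says that $\beta$ has no exact overlaps. From now on we write $\omega:=\frac1{\beta-1}$.

\begin{lemma}\label{return}
Let $b=\beta\in(1,2)$ and $\D=\{0,1\}$. Let $J_0=[\rho,\omega-\rho]$ and $\delta=\rho/4$, where $\rho>0$ is sufficiently small. Then every $x\in(0,\omega)$ is mapped into $J_0$ by some $T_u$, and \textup{(B)} holds. Condition \textup{(C)} holds in the averaged setting, and also in the pointwise setting if $\beta<\varphi$.
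\end{lemma}

\begin{proof}
Choose a nontrivial closed interval $U\subset(\frac1\beta,\frac1{\beta(\beta-1)})$ centred at $\omega/2$. If $\beta<\varphi$ we follow \cite{Bak} and take $U=[\frac1{\beta^2-1},\frac\beta{\beta^2-1}]$. Let $\rho$ be so small that $T_0(U)\cup T_1(U)\subseteq J_0$.

Let $\Phi$ equal $T_0$ on $[0,\omega/2]$ and $T_1$ on $(\omega/2,\omega]$. The maps $T_0$ and $T_1$ multiply the distance from $0$ and from $\omega$, respectively, by $\beta$. Hence $\Phi(J_0)\subseteq J_0$, and every orbit in $(0,\omega)$ enters $J_0$, in a bounded time if it starts in $J_3$. This proves the first two claims. It also shows that $N_n(y)\geq2$ whenever $\Phi^i(y)\in U$ for some $i<n$.

If $\beta<\varphi$, then $T_0$ sends the left endpoint of $U$ to the right endpoint, and $T_1$ sends it back. An orbit therefore cannot jump over $U$, so every point of $J_3$ enters $U$ in a bounded time. This gives (C) in the pointwise setting.

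Now let $I\subseteq J_3$ be a test interval. The iterates of $\Phi$ expand $I$ affinely until its image contains $\omega/2$, and this happens in a bounded time. That image has length between $\delta/2$ and $\omega$, so a proportion at least $\min\{\delta,|U|\}/(2\omega)$ of it lies in $U$. Together with (B), this gives (C) in the averaged setting.
\end{proof}

The next lemma lets us concatenate estimates in either setting.

\begin{lemma}\label{compose}
Let $n\geq1$ and $i\in\{0,1\}$. For finitely many indices $m$, let $w_m,\lambda_m>0$ and $z_m\in\R$, and let $F_m\geq0$ be a bounded Borel function with $\langle F_m\rangle_{i+1}\geq\log\lambda_m$. Put
$$G(y)=\sum_mw_mF_m(b^ny-z_m),\qquad G_0(y)=\sum_mw_m\lambda_m\mathbf 1_{J_i}(b^ny-z_m).$$
Then $\av_I\log G\geq\av_I\log G_0$ for every test set $I$.
\end{lemma}

\begin{proof}
Let $I'$ be an $n$-cell of $I$, and let $y_0\in I'$ satisfy $G_0(y_0)>0$. For each $m$ contributing to $G_0(y_0)$, the set $b^nI'-z_m$ is a test set contained in $J_{i+1}$. Keeping only these $m$ and using the concavity of the logarithm, we get
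$$\av_{I'}\log G\geq\log G_0(y_0)+\sum_m\frac{w_m\lambda_m}{G_0(y_0)}\av_{b^nI'-z_m}\log\frac{F_m}{\lambda_m}\geq\log G_0(y_0).$$
Now average over $y_0\in I'$ and over the cells.
\end{proof}

\subsection{Clusters}
Put $\theta:=1/(4b)$, and let $\Lambda\subset\Z$ be finite. A \emph{$\Lambda$-noise} is a random variable
$$X=\sum_{\ell\in\Lambda}\sigma_\ell t_\ell,\qquad \theta b^{-\ell}\leq t_\ell\leq b^{-\ell},$$
where the $\sigma_\ell\in\{-1,1\}$ are independent fair signs and each $t_\ell$ is a function of $(\sigma_i)_{i<\ell}$. We call $\Lambda$ its set of \emph{scales}. The terms have mean zero and are orthogonal, so $\operatorname{Var}X=\sum_\ell\E t_\ell^2$. The variable $-X$ is also a $\Lambda$-noise. If $\Lambda\cap\Lambda'=\emptyset$, then the sum of a $\Lambda$-noise and a $\Lambda'$-noise with independent signs is a $(\Lambda\cup\Lambda')$-noise.

A finite set $C\subset\R$ is a \emph{$\Lambda$-cluster with centre $z$} if the uniform distribution on $C$ is the law of $z+X$ for some $\Lambda$-noise $X$. A single point is an $\emptyset$-cluster.

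We assume no lower bound on the distances between points of $V_n$. The following lemma replaces such a bound, by showing that only $O(n)$ scales are ever needed.

\begin{lemma}\label{clusters}
For every $\eta>0$ there exists $\alpha\in(0,1)$ such that, for every $n$, there is a set $S\subset\Z$ with $\#S\leq n/\alpha$ and the following property. If $A\subseteq V_n$ and $F\subset\Z$ satisfy $\#A\geq e^{\eta n}$ and $\#F\leq\alpha n$, then $A$ contains a $\Lambda$-cluster with $\Lambda\subseteq S\setminus F$ and $\#\Lambda\geq\alpha n$.
\end{lemma}

\begin{proof}
A \emph{$\Lambda$-tree in $A$ with root $a$} is a map $f:\{0,1\}^\Lambda\to A$ of the form
$$f(\xi)=a+\sum_{\ell\in\Lambda}\xi_\ell r_\ell,\qquad b^{-\ell-1}<r_\ell\leq b^{-\ell},$$
where $r_\ell$ is a function of $(\xi_i)_{i<\ell}$. Setting coordinates to zero gives a $\Lambda'$-tree in $A$ for every $\Lambda'\subseteq\Lambda$.

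Fix an integer $q\geq1$ with $\sum_{i\geq1}b^{-qi}\leq1/(2b)$. Suppose that $\Lambda$ lies in one residue class modulo $q$. If $\xi$ and $\xi'$ first differ at $\ell$, and $\xi_\ell=1$, then
$$2\theta b^{-\ell}\leq f(\xi)-f(\xi')\leq2b^{-\ell}.$$
So $f$ is injective. Taking $\xi$ uniformly at random and writing $f(\xi)-\E f$ as the sum of its martingale differences, we see that the image of $f$ is a $\Lambda$-cluster.
\medskip

\noindent\textbf{Step 1.} Let $\mathcal F$ be the family of all $\Lambda$ for which there is a $\Lambda$-tree in $V_n$, and let $B=q\#\D$. We claim that pairwise disjoint $\Lambda_1,\ldots,\Lambda_m\in\mathcal F$ satisfy
\begin{equation}\label{packing}
\#\Lambda_1+\cdots+\#\Lambda_m\leq Bn\log_2(m+1).
\end{equation}
To see this, restrict the $m$ trees to the residue class modulo $q$ that contains the most elements of $\bigcup\Lambda_i$, and add them. The sum is an injective tree, so it takes at least $2^{\sum\#\Lambda_i/q}$ values. These lie in the $m$-fold sumset of $V_n$. That sumset has at most $(m+1)^{n\#\D}$ elements, since a sum of $m$ digits takes at most $(m+1)^{\#\D}$ values. This proves \eqref{packing}.
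\medskip

\noindent\textbf{Step 2.} Successively choose $\Lambda_i$ to be a largest member of $\mathcal F$, possibly empty, that is disjoint from $\Lambda_1,\ldots,\Lambda_{i-1}$. Let $S_j=\Lambda_1\cup\cdots\cup\Lambda_{2^j-1}$. If $\Lambda\in\mathcal F$, then $\Lambda\setminus S_j$ was a candidate at each of the first $2^j-1$ choices. Therefore \eqref{packing} gives
\begin{equation}\label{tails}
\#S_j\leq Bnj\qquad\textrm{and}\qquad\#(\Lambda\setminus S_j)\leq2Bnj2^{-j}\quad\textrm{for all }\Lambda\in\mathcal F.
\end{equation}
In particular, every $\Lambda\in\mathcal F$ is contained in $S_j$ for large $j$.
\medskip

\noindent\textbf{Step 3.} Let $A\subseteq V_n$ and $R=\lceil b\rceil$. We assign distinct, finitely supported labels $\lambda_a:\Z\to\{0,\ldots,R-1\}$ to the points $a\in A$, in such a way that $a$ is the root of a $(\operatorname{supp}\lambda_a)$-tree in $A$.

The values $\lambda_a(\ell)$ are defined in decreasing order of $\ell$. Call two points \emph{$\ell$-equivalent} if their labels agree on $(\ell,\infty)$. We maintain two properties:
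\begin{itemize}
\item distinct $\ell$-equivalent points are more than $b^{-\ell-1}$ apart;
\item each $a$ is the root of a $(\operatorname{supp}\lambda_a\cap(\ell,\infty))$-tree in $A$.
\end{itemize}
For large $\ell$ both hold with all values equal to zero.

To define the values at $\ell$, go through each $\ell$-equivalence class from right to left. Let $\lambda_a(\ell)$ be the least non-negative integer not already given to a point of this class in $(a,a+b^{-\ell}]$. There are fewer than $b$ such points, so $\lambda_a(\ell)\leq R-1$. The first property now holds at $\ell-1$. If $\lambda_a(\ell)\neq0$, then the class contains a point $a'$ with $b^{-\ell-1}<a'-a\leq b^{-\ell}$. The trees rooted at $a$ and $a'$ have the same scales, and joining them gives the second property at $\ell-1$. Once $b^{-\ell-1}\geq\operatorname{diam}A$, every class is a single point and all further values are zero.
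\medskip

\noindent\textbf{Step 4.} For any $t\in(0,1]$, the number of functions from an $N$-element set to $\{0,\ldots,R-1\}$ with at most $m$ nonzero values is at most
\begin{equation}\label{count}
t^{-m}(1+Rt)^N\leq t^{-m}e^{RtN}.
\end{equation}
Apply this on each $S_{i+1}\setminus S_i$ with $t=2^{-i}$. By \eqref{tails}, the number of different restrictions of the labels to $\Z\setminus S_j$ is at most
$$\exp\Big(Bn\sum_{i\geq j}2^{-i}\big(2i^2\log2+R(i+1)\big)\Big).$$
Fix $j$, independently of $n$, so that this is at most $e^{\eta n/2}$, and let $S=S_j$. If $\#A\geq e^{\eta n}$, then the labels have at least $e^{\eta n/2}$ different restrictions to $S$.

Choose $t\in(0,1)$ with $RtBj\leq\eta/4$, and then $\alpha\in(0,1/(Bj))$ with $(q+1)\alpha\log(1/t)<\eta/4$. By \eqref{count}, some label has more than $(q+1)\alpha n$ nonzero values on $S$. Remove $F$ from these scales and keep the largest residue class modulo $q$. The corresponding tree gives the required cluster.
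\end{proof}

\section{Expansions built from prescribed blocks}\label{blocks}

Let $\G\subseteq\D^k$. The \emph{cost} $c(u)$ of a word $u$ is the least number of letters left uncovered by a collection of disjoint occurrences of words from $\G$ in $u$. Note that $0\leq c(u)\leq|u|$ and $c(uv)\leq c(u)+c(v)$. Let
$$c_n(y):=\min\{c(u):u\in\D^n,\ T_u(y)\in J_0\}.$$
The following theorem holds in both settings.

\begin{theorem}\label{block theorem}
Assume \textup{(A)}, \textup{(B)} and \textup{(C)}, and suppose that $\#\G>b^k$. Then $\av_Ic_n=o(n)$ as $n\to\infty$, uniformly over test sets $I\subseteq J_3$.
\end{theorem}

Put $L:=\log\#\D$ and $g:=\frac1k\log\#\G-\log b>0$. For $s\geq0$ define
$$p(u):=e^{-sc(u)},\qquad Z_n(y):=\sum_{u\in\D^n}p(u)\mathbf 1_{J_0}(T_u(y)).$$
Since $p(uv)\geq p(u)p(v)$, we have
\begin{equation}\label{super}
Z_{n+n'}(y)\geq\sum_{u\in\D^n}p(u)Z_{n'}(T_u(y)).
\end{equation}
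For $n,n'\geq n_0$, Lemma \ref{compose} then gives
$$\langle Z_{n+n'}\rangle_3\geq\langle Z_n\rangle_3+\langle Z_{n'}\rangle_2\geq\langle Z_n\rangle_3+\langle Z_{n'}\rangle_3,$$
and all terms are finite by (B). By Fekete's lemma,
\begin{equation}\label{gamma}
\gamma(s):=\sup_{n\geq n_0}\frac{\langle Z_n\rangle_3}n=\lim_{n\to\infty}\frac{\langle Z_n\rangle_3}n=\lim_{n\to\infty}\frac{\langle Z_n\rangle_2}n.
\end{equation}

\begin{proposition}\label{gap}
There is no $s\geq0$ for which $0<\gamma(s)<g$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{block theorem}, assuming Proposition \ref{gap}]
We have $\gamma(0)>0$ by (C). Also $|\gamma(s)-\gamma(s')|\leq|s-s'|$, because $0\leq c(u)\leq|u|$. The intermediate value theorem gives $\gamma(s)\geq g$ for all $s$. Thus, for any $s>0$, all large $n$ and every test set $I\subseteq J_3$,
$$0\leq\av_I\log Z_n\leq nL-s\av_Ic_n.$$
Since $s$ is arbitrary, the theorem follows.
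\end{proof}

For the rest of this section we fix $s$ and suppose that $\gamma:=\gamma(s)\in(0,g)$.

\subsection{Perturbed growth rates}
Let $K$ be a large integer. Put $\kappa:=(g-\gamma)/(3K)$, and let $D\geq0$ be the least integer with $K\sum_{\ell>D}b^{-\ell}\leq\delta$. For $0\leq j\leq K$, a \emph{$(j,n)$-perturbation} is a sum $X=X_1+\cdots+X_j$, where $X_i$ is a $\Lambda_i$-noise, $\Lambda_i\subseteq(D,D+n]$, and all the signs are independent. The decomposition is part of the data, and the sets $\Lambda_i$ may overlap or be empty. We write
$$\|X\|:=\sum_i\#\Lambda_i,\qquad f^X(y):=\E f(y+X).$$
Since $|X|\leq\delta$, Jensen's inequality gives
\begin{equation}\label{plain}
\langle Z_n^X\rangle_2\geq\langle Z_n\rangle_3.
\end{equation}

A $(j,n+n')$-perturbation splits as $X=X'+b^{-n}X''$, where $X'$ is the $(j,n)$-perturbation formed by the terms with scale at most $D+n$. Once the signs of $X'$ are fixed, $X''$ is a $(j,n')$-perturbation. Its sets of scales are $(\Lambda_i-n)\cap(D,\infty)$, whatever those signs are. Writing $\E'$ for the average over the signs of $X'$, we obtain from \eqref{super} that
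\begin{equation}\label{split}
Z_{n+n'}^X(y)\geq\E'\sum_{u\in\D^n}p(u)Z_{n'}^{X''}(T_u(y+X')).
\end{equation}
For $n,n'\geq n_0$, Lemma \ref{compose} therefore gives
\begin{equation}\label{chain}
\langle Z_{n+n'}^X\rangle_2\geq\langle Z_n^{X'}\rangle_2+\min\langle Z_{n'}^{X''}\rangle_2,
\end{equation}
where the minimum is over the signs of $X'$. Now define
$$A_j(n):=\inf\big\{\langle Z_n^X\rangle_2-\kappa\|X\|:X\textrm{ is a }(j,n)\textrm{-perturbation}\big\}.$$
For $n\geq n_0$ this is finite by \eqref{plain}, is at most $nL$, and is superadditive by \eqref{chain}. So $\Gamma_j:=\lim A_j(n)/n$ exists, and $\Gamma_0=\gamma$ by \eqref{gamma}.

We will show that $\Gamma_K$ is almost as large as $\gamma$, and that each passage from $\Gamma_j$ to $\Gamma_{j-1}$ gains a fixed multiple of $1/K$.

\begin{lemma}\label{top}
Let $\varepsilon\in(0,1)$. If $K$ is sufficiently large, then $\Gamma_K\geq\gamma-\varepsilon(1+g)$.
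\end{lemma}

\begin{proof}
Fix $r\geq n_0$ such that $\langle Z_n\rangle_3\geq(\gamma-\varepsilon)n$ for all $n\geq r$. Unless indicated otherwise, constants in this proof do not depend on $K$. We have $b^D\asymp K$. Let $v=\lfloor D/4\rfloor$, so that $b^v\asymp K^{1/4}$. We may assume $v\geq r$.
\medskip

\noindent\textbf{Step 1.} Let $X$ be a $(K,3v)$-perturbation for which at least $\varepsilon K$ of the sets $\Lambda_i$ meet $(D,D+r]$. We claim that
\begin{equation}\label{long}
\langle Z_{3v}^X\rangle_2\geq3v(\gamma-\varepsilon)+v(g-\gamma).
\end{equation}
We have
$$\varepsilon K\theta^2b^{-2(D+r)}\leq\operatorname{Var}X\leq\frac{Kb^{-2D}}{b^2-1}.$$
So $\operatorname{Var}X\asymp1/K$ and $\operatorname{Var}(b^{2v}X)\asymp1$. The $X_i$ are independent and centred, and $|X_i|\leq\delta/K$. By the Berry--Esseen theorem \cite[Section XVI.5]{Fel}, the distribution function of $b^{2v}X$ differs from that of the centred Gaussian with the same variance by
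$$O\Big((\operatorname{Var}X)^{-3/2}\sum_i\E|X_i|^3\Big)=O(K^{-1/2}).$$

Let $z\in J_0$ and $u\in\D^v$. Then $T_u(z+b^{2v}X)\in J_0$ precisely when $b^{2v}X$ lies in the interval $b^{-v}(d(u)+J_0)-z$. This interval lies in a fixed bounded set, and its length is comparable to $b^{-v}\asymp K^{-1/4}$. For large $K$ the event therefore has probability at least $C_1b^{-v}$, where $C_1>0$. Hence, for some $C_2>0$,
$$\E Z_v(z+b^{2v}X)\geq C_1b^{-v}\sum_{u\in\D^v}p(u)\geq C_1b^{-v}(\#\G)^{\lfloor v/k\rfloor}e^{-sk}\geq C_2e^{gv}.$$
By \eqref{super} it follows that $Z_{3v}^X\geq C_2e^{gv}Z_{2v}$ everywhere. This gives \eqref{long} once $C_2e^{\varepsilon v}\geq1$.
\medskip

\noindent\textbf{Step 2.} Let $X$ be a $(K,n)$-perturbation with $n\geq r$. We cut $[0,n]$ into pieces from left to right. Having reached $\tau$, we take a \emph{long} piece of length $3v$ if at least $\varepsilon K$ of the $\Lambda_i$ meet $(D+\tau,D+\tau+r]$. Otherwise we take a piece of length $r$. As soon as $n-\tau<3v+r$, we instead take $[\tau,n]$ as the last piece. Its length is at least $r$.

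Suppose there are $m$ long pieces. Apply \eqref{chain} repeatedly, using \eqref{long} on the long pieces and \eqref{plain} on the others. This gives
$$\langle Z_n^X\rangle_2\geq(\gamma-\varepsilon)n+mv(g-\gamma).$$
On the other hand, $\|X\|\leq3vKm+\varepsilon Kn+K(3v+r)$. Thus
$$\kappa\|X\|\leq mv(g-\gamma)+\varepsilon gn+g(3v+r).$$
Subtracting and letting $n\to\infty$ proves the lemma.
\end{proof}

Let $\eta:=\gamma/8$, let $\alpha$ be given by Lemma \ref{clusters}, and put $\zeta:=\eta\alpha^4/(10L)$. These constants do not depend on $K$.

\begin{lemma}\label{descent}
If $1\leq j\leq K$ and $\Gamma_j\geq\gamma/2$, then $\Gamma_{j-1}\geq\Gamma_j+\zeta\kappa$.
\end{lemma}

\begin{proof}
The idea is to let the words themselves supply the $j$th noise. Fix $\Gamma\in(3\eta,\Gamma_j)$. Choose $n\geq n_0$ so large that $A_j(n')\geq\Gamma n'$ for all $n'\geq n$, and
\begin{equation}\label{nlarge}
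(n+1)\Big(\frac{|J_0|b^D}{\theta}+2\Big)\leq\frac{e^{\eta n}}2,\qquad e^{\kappa\alpha n/2}\geq2.
\end{equation}
Let $S$ be given by Lemma \ref{clusters} for this $n$, and let $N$ be a large integer.
\medskip

\noindent\textbf{Step 1.} We choose a set $\mathcal T$ of integers in $[n,n+N)$, one at a time. Suppose $m$ integers have been chosen, and let $U$ be the union of the corresponding translates of $S$. A new integer $\tau$ is admissible if it is at distance at least $2n$ from those already chosen, and the set
$$F_\tau:=\{\ell\in S:\tau+\ell\in U\}$$
has at most $\alpha n$ elements. We have
$$\sum_{\tau\in\Z}\#F_\tau=\#S\cdot\#U\leq mn^2/\alpha^2,$$
so at most $4mn+mn/\alpha^3\leq5mn/\alpha^3$ integers are inadmissible. Continuing for as long as possible, we obtain
\begin{equation}\label{many}
\#\mathcal T\geq\frac{\alpha^3N}{5n}.
\end{equation}
For $\tau\in\mathcal T$ we keep the set $F_\tau$ as it was when $\tau$ was chosen. The sets $Q_\tau:=\tau+n+(S\setminus F_\tau)$ are then pairwise disjoint.
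\medskip

\noindent\textbf{Step 2.} Fix $\tau\in\mathcal T$. Sort the words $u\in\D^n$ into classes according to the pair $(c(u),\lfloor d(u)b^D/\theta\rfloor)$. By (A) we may identify words with their values. Using Lemma \ref{clusters} with $F=F_\tau$, remove clusters from each class until fewer than $e^{\eta n}$ words remain in it. Treat each remaining word as an $\emptyset$-cluster.

This partitions $\D^n$ into sets $C$ such that $p$ is constant on $C$, and $d(C)$ is a $\Lambda_C$-cluster with some centre $z_C$ and with $\Lambda_C\subseteq S\setminus F_\tau$. A cluster with a scale $\ell$ has variance at least $\theta^2b^{-2\ell}$, and so has diameter at least $2\theta b^{-\ell}$. Our clusters have diameter less than $\theta b^{-D}$. Hence $\Lambda_C\subset(D,\infty)$, and $|d(u)-z_C|\leq\delta$ for all $u\in C$. Put $p(C)=\sum_{u\in C}p(u)$ and
$$W_\tau(y):=\sum_Cp(C)e^{\kappa\#\Lambda_C}\mathbf 1_{J_1}(b^ny-z_C).$$
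If $u\in C$ and $T_u(y)\in J_0$, then $b^ny-z_C\in J_1$. By \eqref{nlarge}, the remaining words contribute at most $e^{2\eta n}/2$ to $Z_n(y)$. Therefore
$$W_\tau\geq Z_n\qquad\textrm{and}\qquad W_\tau\geq e^{\kappa\alpha n}\big(Z_n-e^{2\eta n}/2\big).$$

Now let $X$ be a $(j,n)$-perturbation. Then $W_\tau^X\geq Z_n^X$ everywhere, and $W_\tau^X\geq e^{\kappa\alpha n/2}Z_n^X$ wherever $Z_n^X\geq e^{2\eta n}$. On a test set $I\subseteq J_2$ we have $\av_I\log Z_n^X\geq3\eta n$ and $\log Z_n^X\leq nL$. So $Z_n^X\geq e^{2\eta n}$ on a proportion at least $\eta/L$ of $I$. We conclude that
\begin{equation}\label{bonus}
\langle W_\tau^X\rangle_2\geq\Gamma n+\kappa\|X\|+\Delta,\qquad\textrm{where }\Delta:=\frac{\kappa\alpha\eta n}{2L}.
\end{equation}

\noindent\textbf{Step 3.} Let $N'=N+3n+\max(S\cup\{0\})$. The intervals $[\tau,\tau+n]$ with $\tau\in\mathcal T$, together with the complementary intervals, cut $[0,N']$ into pieces of length at least $n$. For the left endpoint $\tau$ of any piece, let $\mathcal T_\tau=\mathcal T\cap[\tau,\infty)$. We claim that
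\begin{equation}\label{induction}
\langle Z_{N'-\tau}^X\rangle_2\geq\Gamma(N'-\tau)+\kappa\|X\|+\Delta\#\mathcal T_\tau
\end{equation}
for every $(j,N'-\tau)$-perturbation $X$ whose last set of scales satisfies
\begin{equation}\label{free}
(\tau+\Lambda_j)\cap Q_{\tau'}=\emptyset\quad\textrm{for all }\tau'\in\mathcal T_\tau.
\end{equation}
We argue by backward induction over the pieces. For the last piece $\mathcal T_\tau$ is empty, and the claim follows from the choice of $n$. For an earlier piece, split $X$ into $X'$ and $X''$ at the end of that piece. Then $X''$ satisfies \eqref{free} for the next piece. If $\tau\notin\mathcal T$, the claim follows from \eqref{chain}, the choice of $n$ and the inductive hypothesis.

Suppose $\tau\in\mathcal T$, and put $n'=N'-\tau-n$. For each set $C$ from Step 2, let $Y_C$ be a $\Lambda_C$-noise, with new independent signs, that has the law of $z_C-d(u)$ for $u$ uniform in $C$. Since $p$ is constant on $C$, inequality \eqref{split} reads
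$$Z_{n+n'}^X(y)\geq\E'\sum_Cp(C)\,Z_{n'}^{X''+Y_C}\big(b^n(y+X')-z_C\big).$$
We have $\Lambda_C\subseteq(D,D+n']$ and $\tau+n+\Lambda_C\subseteq Q_\tau$. By \eqref{free}, the set $\Lambda_C$ is disjoint from the last set of scales of $X''$. We may therefore merge $Y_C$ with the last summand of $X''$. This makes $X''+Y_C$ a $(j,n')$-perturbation with $\|X''+Y_C\|=\|X''\|+\#\Lambda_C$. It satisfies \eqref{free} at $\tau+n$, because the sets $Q_{\tau'}$ are pairwise disjoint. The inductive hypothesis and Lemma \ref{compose}, with $i=1$, now give
$$\langle Z_{n+n'}^X\rangle_2\geq\langle W_\tau^{X'}\rangle_2+\Gamma n'+\kappa\|X''\|+\Delta(\#\mathcal T_\tau-1).$$
Together with \eqref{bonus}, this proves \eqref{induction}.

Finally take $\tau=0$ and $\Lambda_j=\emptyset$. By \eqref{many} and \eqref{induction},
$$A_{j-1}(N')\geq\Gamma N'+\zeta\kappa N.$$
Let $N\to\infty$, and then let $\Gamma\to\Gamma_j$.
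\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Choose $\varepsilon\in(0,1)$ with $\varepsilon(1+g)<\min\{\gamma/2,\zeta(g-\gamma)/3\}$, and then choose $K$ as in Lemma \ref{top}. Since $\Gamma_K\geq\gamma/2$, we may apply Lemma \ref{descent} for $j=K,\ldots,1$ in turn. This gives
$$\gamma=\Gamma_0\geq\Gamma_K+K\zeta\kappa\geq\gamma-\varepsilon(1+g)+\frac{\zeta(g-\gamma)}3>\gamma,$$
which is a contradiction.
\end{proof}

\section{Proofs of our frequency statements}\label{proofs}

Throughout this section $J_0$ and $\delta$ are as in Lemma \ref{return}. Given $\mu$, call a binary word $u$ \emph{$m$-typical} if, for every word $v$ with $|v|\leq m$, the number of occurrences of $v$ in $u$ is within $|u|/m$ of $\mu[v]|u|$.

\begin{lemma}\label{typical}
Let $k\geq4m^2$. Suppose that all but at most $|u|/(8m)$ letters of $u$ are covered by disjoint $4m$-typical words of length $k$. Then $u$ is $m$-typical.
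\end{lemma}

\begin{proof}
Let $|v|\leq m$. The number of occurrences of $v$ inside the covering words is within $|u|/(4m)+|u|/(8m)$ of $\mu[v]|u|$. There are at most $|u|/(8m)+m|u|/k$ other occurrences. These errors sum to less than $|u|/m$.
\end{proof}

\begin{lemma}\label{concatenate}
Suppose that for each $m\geq2$ there is $n_m\geq\max\{m,n_0\}$ with the following property. In every test set $I\subseteq J_1$, a proportion at least $1-1/m$ of the points $y$ satisfy $T_u(y)\in J_0$ for some $m$-typical $u\in\{0,1\}^{n_m}$. Then a $\mu$-generic $\beta$-expansion exists for every $x\in(0,\omega)$ in the pointwise setting, and for almost every $x\in(0,\omega)$ in the averaged setting.
\end{lemma}

\begin{proof}
A finite prefix does not affect frequencies, and the countably many maps $T_u$ preserve null sets. By Lemma \ref{return} it is therefore enough to consider $x$ chosen uniformly from a test set in $J_1$.

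Choose integers $m(i)\geq2$ tending to infinity so slowly that $l_i:=n_{m(i)}=O(i^{1/4})$. At stage $i$, the current image of $x$ is uniformly distributed on a test set in $J_1$, conditionally on the earlier stages. Divide this set into $l_i$-cells. For each cell use (B) to choose a word $u$ of length $l_i$ such that $T_u$ sends some point of the cell into $J_0$. Take $u$ to be $m(i)$-typical whenever this is possible. Then $T_u$ maps the cell onto a test set in $J_1$. We append the word belonging to the cell that contains the image of $x$, and continue. The images of $x$ remain bounded, so the resulting sequence is a $\beta$-expansion of $x$.

Let $\chi_i$ be the indicator of the event that the $i$th word is not $m(i)$-typical. Its conditional expectation given the earlier stages is at most $1/m(i)$. In the pointwise setting this forces $\chi_i=0$. In the averaged setting we have $\sum l_i^2/i^2<\infty$, so the strong law for martingale differences gives, almost surely,
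$$\sum_{i\leq N}l_i\chi_i\leq\sum_{i\leq N}\frac{l_i}{m(i)}+o(N).$$
Fix a word $v$, and consider a prefix of length $n$ that ends in the $(N+1)$th word. The number of occurrences of $v$ in this prefix differs from $\mu[v]n$ by at most
$$\sum_{i\leq N}\Big(\frac{l_i}{m(i)}+l_i\chi_i+|v|\Big)+l_{N+1}+O(1).$$
Since $l_i\to\infty$ and $m(i)\to\infty$, this is $o(n)$.
\end{proof}

For our upper bounds we use a theorem of Bowen \cite[Theorem 2]{Bow}. In a full shift, the set of sequences whose empirical measures have a limit point of entropy at most $t$ has topological entropy at most $t$. The coding map in base $b$ sends cylinders of length $n$ to sets of diameter $O(b^{-n})$. The image of this set therefore has Hausdorff dimension at most $t/\log b$.

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
Suppose $h(\mu)\geq\log\beta$, and fix $m\geq2$. Let $\mu'$ be the convex combination of $\mu$ and the $(1/2,1/2)$ Bernoulli measure that gives the latter weight $1/(8m)$. Entropy is affine, so $h(\mu')>\log\beta$. Let $\mu''$ be the Markov measure of order $4m-1$ that agrees with $\mu'$ on cylinders of length $4m$. It is ergodic because $\mu'$ has full support, and $h(\mu'')\geq h(\mu')$.

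Let $\G$ be the set of $4m$-typical words of length $k$. By the ergodic theorem, its $\mu''$-measure tends to $1$ as $k\to\infty$. By the Shannon--McMillan--Breiman theorem, we may fix $k\geq4m^2$ with $\#\G>\beta^k$.

Lemma \ref{return} allows us to apply Theorem \ref{block theorem} in the averaged setting, and also in the pointwise setting if $\beta<\varphi$. By Markov's inequality, for large $n$ we have $c_n\leq n/(8m)$ on a proportion at least $1-1/m$ of every test set in $J_3$. Lemmas \ref{typical} and \ref{concatenate} now give statements 1 and 2 of Theorem \ref{main}. Statement 3 follows from Bowen's theorem.

The existence statements in Corollary \ref{cor} follow by taking $\mu$ to be a Bernoulli measure. Conversely, if a sequence has frequency of zeros $p$, then every limit point of its empirical measures has entropy at most $H(p)$. By Bowen's theorem, such sequences cannot represent every point of an interval when $H(p)<\log\beta$. \qed

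\subsection{Proof of Theorem \ref{algebraic}}
In this proof $d$ and $V_k$ refer to base $\beta$ and digits $\{0,1\}$.

A normal sequence is simply normal when read in consecutive blocks of length $k$. Replacing each block $u$ by $d(u)$ gives an expansion of the same number in base $\beta^k$ with digits in $V_k$. Its vector of digit frequencies has entropy $H_k$. Bowen's theorem gives the dimension bound $H_k/(k\log\beta)$, and letting $k\to\infty$ proves statement 1.

In statement 2 we have $\beta\leq\sqrt2<\varphi$. By Corollary \ref{cor} we may assume that $\beta$ has exact overlaps, so it is an algebraic integer. We work in the pointwise setting, take $\rho\leq\beta^{-4}/2$, and let $\mu$ be the $(1/2,1/2)$ Bernoulli measure. Fix $m\geq2$. For large $k$ we will find a digit set $\D\subseteq V_k$ to which Theorem \ref{block theorem} applies in base $b=\beta^k$.
\medskip

\noindent\textbf{Step 1.} We show that, uniformly in $y\in J_3$, the set
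$$V_k(y):=\{z\in V_k:\beta^ky-z\in[\beta^{-4},\omega-\beta^{-4}]\}$$
has exponentially many elements. Call a position \emph{free} if it is not a multiple of $r$, and let $\omega'=1/(\beta^r-1)$. Since $\beta^r\leq2$, the sums $\sum\epsilon_i\beta^{-i}$ over any one residue class modulo $r$ fill an interval. So the sums over multiples of $r$ fill $[0,\omega']$, and the sums over free positions fill $[0,\omega-\omega']$.

Choose free digits with sum $y(1-\omega'/\omega)$. The remainder $y\omega'/\omega$ is uniformly bounded away from $0$ and $\omega'$. Hence there is $k_1$, independent of $y$, with the following property. However we alter the free digits beyond position $k_1$, we can choose the digits at multiples of $r$ so as to obtain an expansion of $y$. Let $k>k_1$, and place both a $0$ and a $1$ at free positions in $(k,k+4]$. Then the first $k$ digits $u$ of such an expansion satisfy $d(u)\in V_k(y)$.

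Write $d(u)=d'(u)+d''(u)$, where $d'$ is the contribution of the free positions in $(k_1,k]$. On $\{0,1\}^k$ the function $d''$ takes at most $P=2^{k_1+k/r}$ values, so $d'$ takes at least $\#V_k/P$ values. Each of these occurs among the expansions just constructed. Therefore
$$\#V_k(y)\geq\#V_k/P^2\geq4^{-k_1}\exp\Big(k\Big(h_\beta-\frac{2\log2}r\Big)\Big).$$

\noindent\textbf{Step 2.} Let $E_k$ be the set of numbers that can be written both as $\sum_{i=0}^{k-1}a_i\beta^i$ and as a finite sum $\sum_{i\geq1}a_i'\beta^{-i}$, with all coefficients in $\{-1,0,1\}$. Say that $z,z'\in V_k$ \emph{conflict} if $z-z'\in E_k$. Note that $E_k$ is symmetric and $0\in E_k\subseteq[-\omega,\omega]$.

Following Garsia \cite{Gar}, we count using Galois conjugates. Every conjugate of an element of $E_k$ is $O(k)$. This follows from the first representation for conjugates of $\beta$ with modulus at most $1$, and from the second for the others. Since $\Z[\beta]$ is a lattice in the Minkowski embedding, $\#E_k=O(k^{\deg\beta})$.

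Take points of $J_3$ spaced $\rho\beta^{-k}$ apart, so that every point of $J_3$ is within $\rho\beta^{-k}$ of one of them. For each such point $y$ in turn, choose two elements of $V_k(y)$ that conflict neither with each other nor with any earlier choice. This is possible for large $k$ by Step 1. Indeed, $V_k(y)$ lies within $\omega$ of $\beta^ky$, so only $O(1)$ earlier choices are relevant, and each excludes at most $\#E_k$ elements. Call the resulting set $\mathcal C$. Then $\#\mathcal C=O(\beta^k)$, and for every $y\in J_3$ there are two $z\in\mathcal C$ with $\beta^ky-z\in J_0$.
\medskip

\noindent\textbf{Step 3.} The $4m$-typical words of length $k$ have $\mu$-measure $1-o(1)$. If they take $M_k$ distinct values, then $H_k\leq\log2+\log M_k+o(k)$. Thus $M_k\geq e^{kh_\beta-o(k)}$. Discard the values that conflict with an element of $\mathcal C$, and let $\G$ be a maximal subset of the others in which no two distinct elements conflict. Since $h_\beta>2\log\beta$ and $\#E_k$ grows polynomially, we have $\#\G>\beta^k$ for large $k$. Fix such a $k\geq4m^2$.

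Let $\D=\mathcal C\cup\G$ and $b=\beta^k$. If two distinct words in $\D^n$ had the same value, then their first differing letters would conflict. So (A) holds. Conditions (B) and (C) hold with $n_0=1$ by Step 2. Apply Theorem \ref{block theorem}, regarding $\G$ as a set of words of length one. For large $n$, every $y\in J_3$ is sent into $J_0$ by a word in $\D^n$ with at most $n/(8m)$ letters outside $\G$.

Replace each letter by a binary word of length $k$ with that value, chosen to be $4m$-typical if the letter is in $\G$. The resulting binary word is $m$-typical by Lemma \ref{typical}. Lemma \ref{concatenate} completes the proof. \qed

\section{An explicit calculation}\label{explicit}

Rational bases have no exact overlaps. For rational $\beta<\varphi$, Corollary \ref{cor} shows that the frequencies of zeros available at every interior point form exactly the interval $[p_\beta,1-p_\beta]$, where $p_\beta<1/2$ solves $H(p_\beta)=\log\beta$. The table compares $p_\beta$, to three decimal places, with the smallest frequency supplied by statement 3 of Theorem \ref{known}.

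\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\beta$ & $3/2$ & $4/3$ & $6/5$ & $11/10$\\
\hline
Theorem \ref{known}(3) & $1/2$ & $1/4$ & $1/9$ & $1/25$\\
\hline
$p_\beta$ & $0.140$ & $0.084$ & $0.045$ & $0.019$\\
\hline
\end{tabular}
\end{center}

As noted in \cite{Bak2}, the method behind statement 2 of Theorem \ref{known} cannot go below $1/3$ in any base.

\section{Remarks}\label{remarks}

\begin{remark}
Suppose that $\beta<\varphi$ has no exact overlaps. Taking $\G=\{0,1\}$ and $s=0$ in Proposition \ref{gap} gives $\gamma(0)\geq\log(2/\beta)$. So the expansions of any $x\in(0,\frac1{\beta-1})$ have at least $(2/\beta)^{n-o(n)}$ different prefixes of length $n$. Consequently the upper local dimension of $\nu_\beta$ is at most $1$ at every interior point of $I_\beta$.
\end{remark}

\begin{remark}
An expansion is \emph{universal} if it contains every finite word. Sidorov \cite[Section 1]{Sid} suggested that every interior point might have a universal expansion whenever $\beta<\varphi$ is not a Pisot number. Corollary \ref{cor} confirms this for all bases without exact overlaps.
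\end{remark}

\begin{remark}
Theorem \ref{algebraic} does not decide every base with exact overlaps. For this reason our answer to Kempton's question is unconditional only outside a countable set of algebraic integers of small Mahler measure. By Corollary \ref{lehmer}, removing this exception would prove that $\dim\nu_\beta=1$ for all $\beta$ near $1$. A more accessible question may be the following. If $\beta<\varphi$ and $h_\beta>\log\beta$, must every $x\in(0,\frac1{\beta-1})$ have a normal $\beta$-expansion?
\end{remark}

\end{document}
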